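\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,stmaryrd,enumerate,hyperref}
\usepackage[a4paper,margin=3.3cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{\mathopen{\interleave}#1\mathclose{\interleave}}
\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\numberwithin{definition}{section}

\title{A global contraction for rough backward SDEs\\ with discontinuous Young drivers}
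\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Becherer and Sun proved global well-posedness for backward SDEs driven by Brownian motion and by a deterministic discontinuous path of finite $q$-variation, $q<2$, with jumps of forward or Marcus type. We give a short proof of their theorem under the same assumptions. It rests on one Lipschitz estimate for the Picard map on the whole time interval, in a norm whose exponential weight jumps together with the driver. The apriori bound, existence, uniqueness and convergence of the Picard iterations each follow from this estimate in a few lines. The proof needs no It\^o formula, no local solutions and no separate treatment of large jumps. It also shows that the Picard iterations converge at the rate $(L/\sqrt n)^n$.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the rough backward SDE (\textbf{RBSDE})
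\begin{equation}\label{rbsde}
Y_t=\xi+\int_t^T f(r,Y_r,Z_r)\dd c_r+\int_t^T g_r(Y_{r+})\dd W_r+\sum_{t\le r<T}J_r(Y_{r+})-\int_t^T Z_r\dd M_r
\end{equation}
for $t\in[0,T]$, where $Y$ takes values in $\RR^h$. The martingale $M=B\circ c$ is a Brownian motion $B$ under a deterministic time change $c$, the main case being $c_t=t$. The driver $W$ is a deterministic c\`agl\`ad path of finite $q$-variation, $q<2$, with jumps $\Delta W_r:=W_{r+}-W_r$. The integral against $W$ is a backward Young integral (Appendix~\ref{app}).

The term $J$ specifies how the solution jumps. For the \textbf{forward-type} equation, $J\equiv0$. For the \textbf{Marcus-type} equation,
\begin{equation}\label{marcus}
J_r(y):=\phi^V_1(y)-y-V(y)\qquad\text{with } V:=g_r(\cdot)\Delta W_r,
\end{equation}
where $u\mapsto\phi_u^V(y)$ solves $\dot\phi=V(\phi)$, $\phi_0=y$. In \cite{BS} this ODE is run backwards, so that $\phi^V_1(y)$ is written $\varphi(-V,y)$ there.

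\medskip
The main theorem of Becherer and Sun \cite[Thm.~3.5]{BS} says that, under Assumption~A below, both types of equation have exactly one solution in $\mathcal B^p\times\BMO$. We give a shorter proof with the same hypotheses and conclusion (Theorem~\ref{main}). The argument also gives their apriori bound \cite[Thm.~3.2]{BS} and their theorem on Picard iterations \cite[Thm.~3.6]{BS}, the latter with a faster rate. Their subsequent results on Skorokhod-type stability and on doubly stochastic equations are not reproved here.

\medskip
BSDEs with rough drivers were introduced by Diehl and Friz \cite{DF}, who defined solutions as limits of smooth approximations. Diehl and Zhang \cite{DZ} solved the integral equation itself for scalar $Y$ and continuous Young drivers, and introduced the solution spaces used here. They obtain a contraction on short intervals with the help of It\^o's formula, and continue the solution by comparison. Song, Zhang and Zhang \cite{SZZ} treat nonlinear Young drivers, and Liang and Tang \cite{LT} treat systems with rough drift. Friz, Song, Zhang and Zhang \cite{FSZZ} reach continuous level-two rough paths, again by a local contraction and an apriori bound from comparison. None of these works covers discontinuous drivers. The theory of \cite{BS} is applied to SPDEs with L\'evy noise in \cite{BFS}.

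The proof in \cite{BS} first extends It\^o's formula to sums of martingales and discontinuous paths of finite $q$-variation. This formula is then used three times: for a global apriori bound, for invariance of a ball on short intervals, and for contraction on short intervals. Finally, the local solutions are concatenated, with the large jumps inserted separately. Convergence of the Picard iterations requires two further inductions.

\medskip
We replace all of these steps by one inequality for the Picard map $\Phi$, acting on pairs $U=(Y,Z)$:
\begin{equation}\label{intro-key}
\tn{\Phi U-\Phi U'}_\beta\le\frac{K}{\sqrt\beta}\,\big(1+\tn{U'}_0\big)\,\tn{U-U'}_\beta,\qquad\beta>0.
\end{equation}
Here $\tn{\cdot}_\beta$ is essentially the norm of \cite{DZ,BS}, weighted by $e^{\beta\kappa_t}$, where $\kappa_t=c_t+\|W\|^q_{q;[0,t]}$. Three observations make this work.
\begin{enumerate}[1.]
\item The BMO norm of $Z$ is controlled by a conditional variance, so It\^o's formula is not needed.
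\item A jump at time $r$ is computed from $Y_{r+}$, and between $r$ and $r+$ the weight grows by a factor of at least $\exp(\beta|\Delta W_r|^q)$. The weight therefore absorbs jumps of any size.
\item The Lipschitz constant in \eqref{intro-key} involves only one of the two arguments. The choice $U'=0$ gives the apriori bound and an invariant ball, on which $\Phi$ is a contraction for large $\beta$.
\end{enumerate}

Several ingredients are borrowed. Exponential weights go back to Bielecki \cite{Bi} and are standard for classical BSDEs \cite{EPQ}. Nualart and R\u{a}\c{s}canu \cite{NR} use one weight for invariance and a second for contraction, for forward equations with H\"older drivers. Estimating BSDEs through conditional expectations instead of It\^o's formula is the approach of Liang, Lyons and Qian \cite{LLQ} and of Cheridito and Nam \cite{CN}. Lemma~\ref{field}a is a one-sided form of the composition estimate in \cite{DZ}. Our contribution is the discontinuous weight together with the summation argument that proves \eqref{intro-key}. Apart from textbook stochastic calculus, we use only the inequalities of Young and L\'epingle, and no result of \cite{BS}.

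\medskip
Section~\ref{prelim} fixes the setting and the norms. Section~\ref{wp} proves \eqref{intro-key} and deduces the theorems. Appendix~\ref{app} states what we need about the Young integral.

\section{Preliminaries}\label{prelim}

Throughout, $1\le q<2<p$ and $\frac1p+\frac1q>1$. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $p$, $q$, the dimensions, the constants $C_f,C_g$ below and an upper bound for the number $\kappa_T$ in \eqref{clock}. In particular, $C$ never depends on $\beta$ or $\xi$.

\medskip\noindent\textbf{Paths:} We write $x_{s,t}:=x_t-x_s$. The $p$-variation and the supremum norm of $x$ on $[s,t]$ are denoted by $\|x\|_{p;[s,t]}$ and $\|x\|_{\infty;[s,t]}$. The $p$-variation decreases in $p$, and $\|x\|^p_{p;[s,t]}$ is superadditive in the interval. The identity $x=x_{\cdot\wedge u}+x_{\cdot\vee u}-x_u$ shows that
\begin{equation}\label{subadd}
\|x\|_{p;[s,t]}\le\|x\|_{p;[s,u]}+\|x\|_{p;[u,t]},\qquad s\le u\le t.
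\end{equation}
For a c\`agl\`ad (left-continuous with right limits) path $x$ we put $x^+_r:=x_{r+}$, with $x_{T+}:=x_T$.

Fix a c\`agl\`ad path $W:[0,T]\to\RR^e$ of finite $q$-variation and a continuous non-decreasing surjection $c:[0,T]\to[0,T]$, both deterministic. Define the \emph{clock}
\begin{equation}\label{clock}
\kappa_t:=c_t+\|W\|^q_{q;[0,t]}.
\end{equation}
It is non-decreasing, with $\kappa_0=0$. It is left-continuous because $W$ is: every partition sum over $[0,t]$ is the limit of the sums obtained by replacing the last point with $s\uparrow t$. Superadditivity gives $c_{s,t}+\|W\|^q_{q;[s,t]}\le\kappa_{s,t}$. Since $q<2$ and $\sum_{s\le r<t}|\Delta W_r|^2\le\|W\|^2_{q;[s,t]}$, it follows that
\begin{equation}\label{small}
c_{s,t}+c_{s,t}^{1/2}+\|W\|_{q;[s,t]}+\sum_{s\le r<t}|\Delta W_r|^2\lesssim\kappa_{s,t}^{1/2}.
\end{equation}

\medskip\noindent\textbf{Stochastic objects:} Let $B$ be a $d$-dimensional Brownian motion, $M:=B\circ c$, and $(\cF_t)$ the usual filtration of $M$. We write $\EE_t:=\EE[\,\cdot\,|\,\cF_t]$. By It\^o's representation theorem and a time change, every square-integrable martingale has the form $N=N_0+\int_0^\cdot Z\dd M$ for a unique progressively measurable $Z\in L^2(\mathrm dc\otimes\PP)$. In particular, $N$ is continuous.

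L\'epingle's inequality (\cite{Le}, see also \cite[Thm.~14.12]{FV}) states that $\EE\|N\|^2_{p;[0,T]}\lesssim\EE|N_{0,T}|^2$ for continuous square-integrable martingales $N$ and $p>2$. Applying it to $\mathbf 1_F(N_{\cdot\vee t}-N_t)$ for $F\in\cF_t$, and using It\^o's isometry, we get
\begin{equation}\label{lep}
\EE_t\|N\|^2_{p;[t,T]}\lesssim\EE_t|N_{t,T}|^2=\EE_t\int_t^T|Z_r|^2\dd c_r.
\end{equation}

For a random variable $X$, set
\[
\rho_t(X):=\big\|\,\EE_t[|X|^2]^{1/2}\big\|_{L^\infty}\in[0,\infty].
\]
Each $\rho_t$ satisfies the triangle inequality and is monotone in $|X|$. If $0\le X_n\uparrow X$, then $\rho_t(X_n)\uparrow\rho_t(X)$. By the tower property,
\begin{equation}\label{tower}
\|X\|_{L^2}\le\rho_s(X)\le\rho_t(X)\le\|X\|_{L^\infty},\qquad s\le t,
\end{equation}
and the last inequality is an equality if $X$ is $\cF_t$-measurable.

\medskip\noindent\textbf{Solution space:} As in \cite{DZ,BS}, $\mathcal B^p$ consists of the adapted c\`agl\`ad $\RR^h$-valued processes $Y$, and $\BMO$ of the progressively measurable $\RR^{h\times d}$-valued processes $Z$, for which respectively
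\[
\|Y\|_{p,2}:=\sup_t\rho_t\big(\|Y\|_{p;[t,T]}\big)<\infty,\qquad
\|Z\|_{\BMO}:=\sup_t\rho_t\big(\|Z\|_{L^2([t,T],\mathrm dc)}\big)<\infty.
\]
Processes $Y$ are identified up to indistinguishability, and processes $Z$ up to $\mathrm dc\otimes\PP$-null sets.

\begin{definition}
Let $\cS$ be the space of all $U=(Y,Z)\in\mathcal B^p\times\BMO$ with $Y_T\in L^\infty$. For $\beta\ge0$, put
\[
[U]_t:=|Y_T|+\|Y\|_{p;[t,T]}+\|Z\|_{L^2([t,T],\mathrm dc)},\qquad
\tn{U}_\beta:=\sup_{t\in[0,T]}e^{\beta\kappa_t}\rho_t([U]_t).
\]
\end{definition}

The random variable $[U]_t$ is non-increasing in $t$ and dominates $\|Y\|_{\infty;[t,T]}$. As $Y$ is adapted, this gives
\begin{equation}\label{bounded}
\|Y_t\|_{L^\infty}=\rho_t(Y_t)\le\rho_t([U]_t).
\end{equation}
All these norms are equivalent, since
\begin{equation}\label{equiv}
\begin{gathered}
\tn{U}_0\le\tn{U}_\beta\le e^{\beta\kappa_T}\tn{U}_0,\\
\tn{U}_0\le\|Y_T\|_{L^\infty}+\|Y\|_{p,2}+\|Z\|_{\BMO}\le3\tn{U}_0.
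\end{gathered}
\end{equation}

\begin{lemma}\label{banach}
$(\cS,\tn{\cdot}_\beta)$ is a Banach space.
\end{lemma}

\begin{proof}
Suppose that $\sum_n\tn{U^n}_0<\infty$. By \eqref{tower}, $\sum_n[U^n]_0\in L^2$. Hence, almost surely, $\sum_nY^n$ converges uniformly to an adapted c\`agl\`ad process $Y$, and $\sum_nZ^n$ converges $\mathrm dc$-a.e.\ and in $L^2(\mathrm dc)$ to a progressively measurable $Z$. For $U=(Y,Z)$ we have $[U-\sum_{n\le m}U^n]_t\le\sum_{n>m}[U^n]_t$. Applying $\rho_t$ gives $\tn{U-\sum_{n\le m}U^n}_0\le\sum_{n>m}\tn{U^n}_0\to0$.
\end{proof}

\noindent\textbf{Vector field:} Let $g_t(\omega,\cdot)\in C_b^2(\RR^h,\mathcal L(\RR^e,\RR^h))$ be progressively measurable and, almost surely, continuous in $t$ at every $y$. We write $|\cdot|_\infty$ for the supremum norm in $y$, and use this norm in the variations $\|g\|_{p;[s,t]}$ and $\|Dg\|_{p;[s,t]}$. We say that $g$ is of class $D^{p,2}C_b^2$ with constant $C_g$ if, for every $t$,
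\begin{gather}
|g_t|_\infty,\ |Dg_t|_\infty,\ |D^2g_t|_\infty\le C_g\quad\text{a.s.},\label{g1}\\
\rho_t\big(\|g\|_{p;[t,T]}\big),\ \rho_t\big(\|Dg\|_{p;[t,T]}\big)\le C_g.\label{g2}
\end{gather}
The bounds \eqref{g1} can be expressed through the values and the first and second differences of $g_t$, which are continuous in $t$. They therefore hold for all $t$ outside a single null set.

\begin{lemma}\label{field}
For such $g$, the following hold almost surely.
\begin{enumerate}[a)]
\item Let $y,\delta:[s,t]\to\RR^h$ be paths and $x_r:=g_r(y_r+\delta_r)-g_r(y_r)$. Then, with all norms taken on $[s,t]$,
\[
\|x\|_\infty+\|x\|_p\lesssim\|\delta\|_p+\big(1+\|y\|_p+\|Dg\|_p\big)\|\delta\|_\infty.
\]
\item For both types of jump, all $r$ and all $y,y'\in\RR^h$,
\[
|J_r(0)|\lesssim|\Delta W_r|^2,\qquad|J_r(y)-J_r(y')|\lesssim|\Delta W_r|^2\,|y-y'|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) Clearly $|x_r|\le C_g|\delta_r|$. Write $x_r=G_r(y_r,\delta_r)$, where
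\[
G_r(a,b):=g_r(a+b)-g_r(a)=\int_0^1Dg_r(a+\theta b)\,b\dd\theta.
\]
To pass from $x_r$ to $x_u$, change first $b$, then $a$, and then the time index. This gives
\[
|x_{u,r}|\le C_g|\delta_{u,r}|+C_g|y_{u,r}|\,|\delta_u|+|Dg_r-Dg_u|_\infty|\delta_u|.
\]
Now take $\ell^p$-norms along partitions.

b) In the Marcus case, Taylor's formula for $u\mapsto\phi^V_u(y)$ gives
\[
J_r(y)=\int_0^1(1-u)\,(DV\,V)\big(\phi^V_u(y)\big)\dd u.
\]
The map $DV\,V$ is bounded by $C_g^2|\Delta W_r|^2$ and has Lipschitz constant at most $2C_g^2|\Delta W_r|^2$. By Gronwall's inequality, $\phi_u^V$ has Lipschitz constant at most $e^{C_g|\Delta W_r|}\lesssim1$.
\end{proof}

\section{Well-posedness of the RBSDE}\label{wp}

We first estimate the Picard map, and then read off the apriori bound, existence and uniqueness. Both types of jump are treated at once, since $J$ is estimated only through Lemma~\ref{field}b. The following hypotheses, those of \cite{BS}, are in force throughout.

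\medskip\noindent\textbf{Assumption A:}
\begin{enumerate}[a)]
\item $1\le q<2<p$ and $\frac1p+\frac1q>1$;
\item $W$, $c$ and $M$ are as in Section~\ref{prelim}, and $\xi\in L^\infty(\cF_T;\RR^h)$;
\item $f:\Omega\times[0,T]\times\RR^h\times\RR^{h\times d}\to\RR^h$ is progressively measurable and, almost surely, for all arguments,
\[
|f(t,0,0)|\le C_f,\qquad|f(t,y,z)-f(t,y',z')|\le C_f\big(|y-y'|+|z-z'|\big);
\]
\item $g$ is of class $D^{p,2}C_b^2$ with constant $C_g$.
\end{enumerate}

\subsection{The Picard Map}

For $U=(Y,Z)\in\cS$, define the \emph{drift}
\[
A_t(U):=\int_0^tf(r,Y_r,Z_r)\dd c_r+\int_0^tg_r(Y_{r+})\dd W_r+\sum_{0\le r<t}J_r(Y_{r+}).
\]
By Lemma~\ref{field}a with $y=0$ and \eqref{g2}, the integrand $g(Y^+)$ has finite $p$-variation. By Lemma~\ref{field}b, the sum converges absolutely. Thus $A(U)$ is well defined, and it is c\`agl\`ad by Corollary~\ref{young-cor}. It is adapted, because $Y^+$ is adapted and the Young integral is a limit of Riemann sums along deterministic partitions. Equation \eqref{rbsde} now reads
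\[
Y_t=\xi+A_{t,T}(U)-\int_t^TZ_r\dd M_r.
\]
We begin with the case of a given drift.

\begin{lemma}\label{linear}
Let $\eta\in L^2(\cF_T)$, and let $A$ be adapted and c\`agl\`ad with $A_0=0$ and $\|A\|_{p;[0,T]}\in L^2$. There is a unique pair $U=(Y,Z)$, with $Y$ adapted and c\`agl\`ad and $Z\in L^2(\mathrm dc\otimes\PP)$ progressively measurable, such that $Y_t=\eta+A_{t,T}-\int_t^TZ\dd M$ for all $t$. It depends linearly on $(\eta,A)$, and
\[
\rho_t([U]_t)\lesssim\rho_t(\eta)+\rho_t\big(\|A\|_{p;[t,T]}\big),\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
The equation holds if and only if $Y+A$ is the martingale $N_t:=\EE_t[\eta+A_T]$ and $Z$ is the integrand representing $N$. This gives existence, uniqueness and linearity. Put $X:=\eta+A_{t,T}$. Since $A_t$ is $\cF_t$-measurable, $N_{t,T}=X-\EE_tX$, and so $\EE_t|N_{t,T}|^2\le\EE_t|X|^2$. The estimate follows from \eqref{lep}, $Y=N-A$ and $|X|\le|\eta|+\|A\|_{p;[t,T]}$.
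\end{proof}

The next lemma bounds the drift on an arbitrary interval $[s,t]$. It matters that the supremum in \eqref{drift} excludes $r=s$.

\begin{lemma}\label{drift-lemma}
For $U,U'\in\cS$ and $0\le s<t\le T$, we have $\rho_s\big(\|A(0)\|_{p;[s,T]}\big)\lesssim1$ and
\begin{equation}\label{drift}
\rho_s\big(\|A(U)-A(U')\|_{p;[s,t]}\big)\lesssim\big(1+\tn{U'}_0\big)\,\kappa_{s,t}^{1/2}\sup_{s<r\le T}\rho_r\big([U-U']_r\big).
\end{equation}
\end{lemma}

\begin{proof}
Corollary~\ref{young-cor}, Lemma~\ref{field}b and \eqref{small} give $\|A(0)\|_{p;[s,T]}\lesssim1+\|g\|_{p;[s,T]}$. The first claim follows from \eqref{g2}.

Let $m$ be the supremum in \eqref{drift}, a deterministic number, and let $H:=\sup_{r>s}[U-U']_r$. This is an increasing limit as $r\downarrow s$, so \eqref{tower} gives $\rho_s(H)\le m$. By \eqref{bounded} and left-continuity, almost surely $|Y_r-Y'_r|\le m$ for all $r\in(s,T]$.

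Put $y:=(Y')^+$ and $\delta:=(Y-Y')^+$. A partition sum of $y$ or $\delta$ over $[s,T]$ is a limit of partition sums of $Y'$ or $Y-Y'$ over intervals $[r,T]$ with $r>s$. Using also that $\mathrm dc$ has no atoms, we obtain
\[
\|\delta\|_{\infty;[s,T]}\le m,\quad\|\delta\|_{p;[s,T]}\le H,\quad\|y\|_{p;[s,T]}\le[U']_s,\quad\|Z-Z'\|_{L^2([s,T],\mathrm dc)}\le H.
\]
We now bound the $p$-variation on $[s,t]$ of each of the three terms of $A(U)-A(U')$.
\begin{itemize}
\item By the Cauchy--Schwarz inequality, the $\mathrm dc$-integral has total variation at most $C_f\big(c_{s,t}\,m+c_{s,t}^{1/2}H\big)$.
\item By Corollary~\ref{young-cor} and Lemma~\ref{field}a, the Young integral has $p$-variation $\lesssim\|W\|_{q;[s,t]}\big(H+(1+[U']_s+\|Dg\|_{p;[s,T]})\,m\big)$.
\item By Lemma~\ref{field}b, the sum has total variation $\lesssim m\sum_{s\le r<t}|\Delta W_r|^2$.
\end{itemize}
With \eqref{small}, these bounds add up to
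\[
\|A(U)-A(U')\|_{p;[s,t]}\lesssim\kappa_{s,t}^{1/2}\Big(H+\big(1+[U']_s+\|Dg\|_{p;[s,T]}\big)\,m\Big).
\]
Apply $\rho_s$, and use $\rho_s(H)\le m$, $\rho_s([U']_s)\le\tn{U'}_0$ and \eqref{g2}.
\end{proof}

Taking $U'=0$ and $t=T$ shows that $\sup_s\rho_s(\|A(U)\|_{p;[s,T]})<\infty$ for every $U\in\cS$. We may therefore define the \emph{Picard map} $\Phi:\cS\to\cS$ by letting $\Phi U$ be the pair from Lemma~\ref{linear} with data $(\xi,A(U))$. Every solution of \eqref{rbsde} in $\mathcal B^p\times\BMO$ has $Y_T=\xi$ and so lies in $\cS$. These solutions are thus exactly the fixed points of $\Phi$.

\begin{proposition}\label{key}
There is a constant $0<K\lesssim1$ such that $\tn{\Phi0}_0\le K(1+\|\xi\|_{L^\infty})$ and, for all $U,U'\in\cS$ and all $\beta>0$,
\begin{equation}\label{key-ineq}
\tn{\Phi U-\Phi U'}_\beta\le\frac{K}{\sqrt\beta}\,\big(1+\tn{U'}_0\big)\,\tn{U-U'}_\beta.
\end{equation}
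\end{proposition}

\begin{proof}
The bound on $\Phi0$ is immediate from Lemmas~\ref{linear} and~\ref{drift-lemma}. For \eqref{key-ineq}, fix $t$ and cut $[t,T]$ at the levels of the clock:
\[
t_0:=t,\qquad t_k:=\max\{s\in[t,T]:\kappa_{t,s}\le k/\beta\},\quad k\ge1.
\]
The maximum exists because $\kappa$ is left-continuous. The sequence $(t_k)$ is non-decreasing and equals $T$ for large $k$; it repeats a value when $\kappa$ jumps over several levels. For every $k\ge0$,
\[
\kappa_{t_k,t_{k+1}}\le\frac{k+1}{\beta}\qquad\text{and}\qquad\beta\kappa_r\ge\beta\kappa_t+k\quad\text{for all }r>t_k.
\]
The second inequality gives $\rho_r([U-U']_r)\le e^{-\beta\kappa_t-k}\tn{U-U'}_\beta$ for $r>t_k$.

Let $A:=A(U)-A(U')$. We apply Lemma~\ref{linear} with $\eta=0$, then \eqref{subadd} and \eqref{tower}, and then \eqref{drift}:
\begin{align*}
\rho_t\big([\Phi U-\Phi U']_t\big)
&\lesssim\rho_t\big(\|A\|_{p;[t,T]}\big)
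\le\sum_{k:\,t_k<t_{k+1}}\rho_{t_k}\big(\|A\|_{p;[t_k,t_{k+1}]}\big)\\
&\lesssim\big(1+\tn{U'}_0\big)\sum_{k\ge0}\sqrt{\frac{k+1}{\beta}}\;e^{-\beta\kappa_t-k}\,\tn{U-U'}_\beta.
\end{align*}
The series $\sum_k\sqrt{k+1}\,e^{-k}$ converges. It remains to multiply by $e^{\beta\kappa_t}$ and take the supremum over $t$.
\end{proof}

\subsection{Apriori Bound}

With $K$ from Proposition~\ref{key}, set
\[
\beta_0:=4K^2,\qquad R:=2Ke^{\beta_0\kappa_T}\big(1+\|\xi\|_{L^\infty}\big),\qquad\cS_R:=\{U\in\cS:\tn{U}_{\beta_0}\le R\}.
\]

\begin{theorem}\label{apriori}
Under Assumption A, $\Phi$ maps $\cS_R$ into itself, and every solution $(Y,Z)\in\mathcal B^p\times\BMO$ of \eqref{rbsde} belongs to $\cS_R$. In particular, $\|Y\|_{p,2}$, $\|Z\|_{\BMO}$ and $\sup_t\|Y_t\|_{L^\infty}$ are at most $R$.
\end{theorem}

\begin{proof}
Proposition~\ref{key} with $U'=0$, together with \eqref{equiv}, gives for every $U\in\cS$
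\[
\tn{\Phi U}_{\beta_0}\le\tn{\Phi0}_{\beta_0}+\tfrac12\tn{U}_{\beta_0}\le\tfrac12R+\tfrac12\tn{U}_{\beta_0}.
\]
Hence $\cS_R$ is invariant. If $U=\Phi U$, the same inequality yields $\tn{U}_{\beta_0}\le R$. The last assertion follows from $\tn{U}_0\le\tn{U}_{\beta_0}$ and \eqref{bounded}.
\end{proof}

\subsection{Existence and Uniqueness}

\begin{theorem}[Global existence and uniqueness]\label{main}
Under Assumption A, the RBSDE \eqref{rbsde}, of forward type or of Marcus type, has exactly one solution $(Y,Z)\in\mathcal B^p\times\BMO$ on $[0,T]$.
\end{theorem}

\begin{proof}
Let $\beta_1:=4K^2(1+R)^2$. The set $\cS_R$ is non-empty and invariant under $\Phi$. By Lemma~\ref{banach} and \eqref{equiv}, it is complete for $\tn{\cdot}_{\beta_1}$. For $U,U'\in\cS_R$ we have $\tn{U'}_0\le R$, so \eqref{key-ineq} gives
\[
\tn{\Phi U-\Phi U'}_{\beta_1}\le\tfrac12\tn{U-U'}_{\beta_1}.
\]
By Banach's fixed point theorem, $\Phi$ has exactly one fixed point in $\cS_R$. By Theorem~\ref{apriori}, it has none outside $\cS_R$.
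\end{proof}

\begin{theorem}[Picard iterations]\label{picard}
Under Assumption A, let $U$ be the solution, let $U^0\in\cS$ be arbitrary, and put $U^{n+1}:=\Phi U^n$. Then, with $L:=K(1+R)e^{\kappa_T}$,
\[
\tn{U^n-U}_0\le\Big(\frac{L}{\sqrt n}\Big)^n\tn{U^0-U}_0,\qquad n\ge1.
\]
In particular, $\|Y^n-Y\|_{p,2}+\|Z^n-Z\|_{\BMO}\to0$. If $U^0=0$, then also $\tn{U^n}_0\le R$ for all $n$.
\end{theorem}

\begin{proof}
Apply \eqref{key-ineq} $n$ times, with the solution $U$ as second argument. By \eqref{equiv},
\[
\tn{U^n-U}_0\le\Big(\frac{K(1+R)}{\sqrt\beta}\Big)^ne^{\beta\kappa_T}\,\tn{U^0-U}_0
\]
for every $\beta>0$. Choose $\beta=n$. The last claim follows from the invariance of $\cS_R$.
\end{proof}

\begin{remark}\upshape
The error bound in the proof of \cite[Thm.~3.6]{BS} has the form $\sum_{l\ge n}l^{N-1}C^l$ with $C<1$. Theorem~\ref{picard} gives instead the square-root factorial speed that Hutzenthaler, Kruse and Nguyen \cite{HKN} proved for classical Lipschitz BSDEs, where it cannot be improved in general. See \cite{WHLY} for an abstract principle behind such rates for continuous processes.
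\end{remark}

\begin{remark}\upshape
In the discussion before \cite[Thm.~3.6]{BS}, the authors doubt that the Picard map is a contraction on the whole time interval. That discussion concerns the unweighted norm. The proof of Theorem~\ref{main} shows that $\Phi$ is a contraction for an equivalent norm, on an invariant ball which contains every solution and all the iterates started at zero.
\end{remark}

\appendix
\section{Backward Young Integral}\label{app}

The following result is classical. The estimate is due to Young \cite{Yo}. Convergence as the mesh vanishes, for an integrator that is continuous from one side, is \cite[Thm.~2.2 and Prop.~2.4]{FZ} with time reversed.

\begin{proposition}\label{young}
Let $\frac1p+\frac1q>1$, let $x:[0,T]\to\mathcal L(\RR^e,\RR^h)$ have finite $p$-variation, and let $W$ be c\`agl\`ad with finite $q$-variation. The sums $\sum_ix_{t_{i+1}}W_{t_i,t_{i+1}}$ over partitions of $[s,t]$ converge as the mesh tends to zero. The limit $\int_s^tx\dd W$ is linear in $x$ and additive in the interval, and
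\[
\Big|\int_s^tx\dd W-x_tW_{s,t}\Big|\le C_{p,q}\,\|x\|_{p;[s,t]}\|W\|_{q;[s,t]}.
\]
\end{proposition}

\begin{corollary}\label{young-cor}
For $q\le p$, the path $I:=\int_0^\cdot x\dd W$ is c\`agl\`ad, and
\[
\|I\|_{p;[s,t]}\le\|I\|_{q;[s,t]}\lesssim\big(\|x\|_{\infty;[s,t]}+\|x\|_{p;[s,t]}\big)\|W\|_{q;[s,t]}.
\]
\end{corollary}

\begin{proof}
For $s\le u\le r\le t$, Proposition~\ref{young} gives
\[
|I_{u,r}|\lesssim\big(\|x\|_{\infty;[s,t]}+\|x\|_{p;[s,t]}\big)\|W\|_{q;[u,r]}.
\]
The variation bound follows because $\|W\|^q_{q;[u,r]}$ is superadditive. Left-continuity follows from $\|W\|^q_{q;[u,r]}\le\kappa_{u,r}\to0$ as $u\uparrow r$. Right limits exist for every path of finite $q$-variation.
\end{proof}

\end{document}
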